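# The critical exponent of the semilinear damped wave equation for integrable finite-energy data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the small-data critical exponent of $u_{tt}-\Delta u+u_t=|u|^p$ for data in $(H^1_0\cap L^r)\times(L^2\cap L^r)$. The result covers every dimension $N\ge3$ and every $r\in[1,2]$, on $\mathbb R^N$ and outside any compact obstacle. For $r=1$ the answer is the Fujita exponent when $N=3,4$, but it is strictly larger when $N\ge5$. The same linear argument also removes the symmetry assumptions from the double exponential lifespan bound in planar exterior domains.

## 1. The problem and the results

Let $\Omega=\mathbb R^N\setminus K$, where $K\subset B(0,R_0)$ is compact and possibly empty. Consider the Dirichlet problem
$$u_{tt}-\Delta u+u_t=|u|^p\ \text{ in }(0,\infty)\times\Omega,\qquad (u,u_t)(0)=\mathbf u=(u_0,u_1),\tag{1}$$
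with real data in
$$\mathcal X_r=(H^1_0\cap L^r)(\Omega)\times(L^2\cap L^r)(\Omega),\qquad 1\le r\le2 .$$
A *global solution* is a function $u\in L^\infty_{\rm loc}([0,\infty);H^1_0)$ with $u_t\in L^\infty_{\rm loc}([0,\infty);L^2)$ such that
$$\iint u(\psi_{tt}-\Delta\psi-\psi_t)=\iint|u|^p\psi+\int\big((u_0+u_1)\psi(0)-u_0\psi_t(0)\big)\tag{2}$$
for all $\psi\in C_c^\infty([0,\infty)\times\Omega)$.

### Previous results

For compactly supported data on $\mathbb R^N$, the critical exponent is the Fujita exponent $1+2/N$ (Todorova–Yordanov [TY], Zhang [Z]). Compact support can be replaced by spatial weights, also in exterior domains [S1]. For the unweighted class $\mathcal X_r$ on $\mathbb R^N$, the best results I know are the following.

- Nakao–Ono [NO] proved global existence for $r=2$ and $p\ge1+4/N$.
- Ikehata–Ohta [IO] showed that $1+2r/N$ is critical when $N\le2$. For $3\le N\le6$ their existence theorem needs $r\ge r_N:=(\sqrt{N^2+16N}-N)/4$, and $r_N>1$.
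- Ikeda–Inui–Okamoto–Wakasugi [IIOW] proved global existence for $r>r_N$ and $1+2r/N\le p\le N/(N-2)$.
- Nishihara [Ni] ($N=3$) and Narazaki [Na] ($N\le5$) reached the Fujita exponent under additional Sobolev regularity assumptions.

For $N\ge3$ and $r<r_N$, and in particular for $L^1$ data, this left open the range $1+2r/N<p<1+2r_N/N$. The critical exponent of $\mathcal X_1$ is nevertheless often quoted as $1+2/N$.

In a related class, with $L^r$ replaced by $\dot H^{-\gamma}$ and $\gamma$ large, Matsunaga [M] showed that oscillating data cause blow-up for all $p<1+2r_N/N$. Those data belong to no $\mathcal X_r$ with $r<2$.

### New results

Define
$$q=2-\frac{4(2-r)}{4+(N-1)(2-r)},\qquad p_c(N,r)=\max\Big\{1+\frac{2r}N,\ \frac12+\sqrt{\frac14+\frac{2q}N}\Big\}.$$

**Theorem 1.** Let $N\ge3$ and $1\le r\le2$.

**(a)** Let $p_c(N,r)\le p\le\frac{N+2}{N-2}$ and $p>1+\frac2N$. Then (1) has a global solution for every sufficiently small $\mathbf u\in\mathcal X_r$.

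**(b)** Let $1<p<p_c(N,r)$. Then for every $\mathbf u$ outside a meagre subset of $\mathcal X_r$ and every $\varepsilon>0$, there is no global solution with data $\varepsilon\mathbf u$.

In particular,
$$p_c(N,1)=1+\frac2N\quad(N=3,4),\qquad p_c(N,1)=\frac12+\sqrt{\frac14+\frac{4(N+1)}{N(N+3)}}>1+\frac2N\quad(N\ge5).$$
As $N\to\infty$, $p_c(N,1)-1\sim4/N$.

| $r=1$ | $N=3$ | $N=4$ | $N=5$ | $N=6$ |
|---|---|---|---|---|
| blow-up was known up to | 1.667 | 1.500 | 1.400 | 1.333 |
| existence was known above | 1.758 | 1.618 | 1.525 | 1.457 |
| critical exponent | 1.667 | 1.500 | 1.422 | 1.377 |

The only critical case not covered is $r=1$, $N\in\{3,4\}$, $p=1+2/N$, where blow-up on $\mathbb R^N$ is Zhang's theorem. Uniqueness is standard for $p\le N/(N-2)$. It is not claimed for larger $p$, and (b) excludes every global solution.

Section 5 contains a second result, on lifespans in two dimensions.

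### Method

The starting point is Sobajima's expansion [S2] of an energy solution into heat profiles, with remainder $O(t^{-n})$ in $L^2$ for every $n$. An obstacle influences only a region of volume $O(t^N)$. The remainder is therefore negligible there in every $L^\nu$ with $\nu<2$, whatever the geometry.

What remains is an exponentially damped free wave. It lies in $L^q$, but in general in no $L^\nu$ with $\nu<q$. The nonlinearity turns it into a positive source in $L^{q/p}$, which then diffuses. This produces the second condition, $p\ge1+\frac2N\cdot\frac qp$.

### Notation

Functions on $\Omega$ are extended by zero, and $\langle t\rangle=1+t$. In Sections 2–4, $N\ge3$ and
$$a=\frac{2N}{N+2},\qquad m=\frac{N(p-1)}2,\qquad \alpha(\nu)=\frac N2\Big(\frac1m-\frac1\nu\Big),\qquad \beta(\nu)=(N-1)\Big(\frac1\nu-\frac12\Big).$$
Then $p\alpha(p\nu)=1+\alpha(\nu)$, and
$$p\ge p_c\iff m\ge r\ \text{ and }\ pm\ge q.$$
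For $r<2$, the definition of $q$ reads
$$\Big(\frac1q-\frac12\Big)^{-1}=\Big(\frac1r-\frac12\Big)^{-1}+N-1.\tag{3}$$
We always have $r\le q\le2$, $q>a>1$, and $p_c\le1+4/N$.

## 2. Linear estimates

Let $A=-\Delta$ with form domain $H_0^1(\Omega)$. Let $v$ be the solution of $v''+Av+v'=0$ with data $\mathbf u$, and write $v(t)=S(t)g$ when $\mathbf u=(0,g)$. Let $\tilde v$ and $S_0$ be the corresponding objects on $\mathbb R^N$, so that $\tilde v=\partial_tS_0u_0+S_0(u_0+u_1)$. By finite propagation speed,
$$v(t)=\tilde v(t)\ \text{ on }\Omega\setminus D_t,\qquad D_t=\Omega\cap B(0,R_0+2t).$$

We use four known results. The first two also hold for $N=2$.

**(E) The expansion** [S2, Theorem 1.1]. For every $n\ge0$ and $t\ge1$, the remainder $\rho_n=v-\sum_{\ell<n}v_\ell$ satisfies
$$\|\rho_n(t)\|_2+t^{1/2}\|\nabla\rho_n(t)\|_2\le C_nt^{-n}\|\mathbf u\|_{H^1_0\times L^2}.$$
Here $v_0=e^{-tA}(u_0+u_1)$, and $v_\ell$ is a fixed linear combination of the terms $A^\ell(tA)^je^{-tA}u_i$ with $0\le j\le\ell$ and $i=0,1$.

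**(H) Heat estimates.** For $1\le\mu\le\nu\le2$ and $j\ge0$,
$$\|A^je^{-tA}g\|_\nu\lesssim t^{-j-\frac N2(\frac1\mu-\frac1\nu)}\|g\|_\mu .$$
This follows from Gaussian domination and bounded analyticity on $L^\nu$ [O].

**(F) Free estimates.** Let $P$ be a smooth compactly supported Fourier cutoff equal to $1$ on $|\xi|\le2$. For $1\le\mu\le\nu\le2$, $\nu>1$ and $j=0,1$,
$$\|\partial_t^jS_0(t)Pg\|_\nu\lesssim\langle t\rangle^{-\frac N2(\frac1\mu-\frac1\nu)}\|g\|_\mu,\qquad \|\partial_t^jS_0(t)(1-P)g\|_\nu\lesssim e^{-t/4}\|g\|_{H_\nu^{\beta(\nu)-1+j}}.$$
Here $H^s_\nu$ is the Bessel potential space. This is [IIOW, Theorem 1.1] combined with Bernstein's inequality.

**(G) Interpolation.** If $1\le r<2$, $0<\theta<1$ and $1/\nu=\theta/r+(1-\theta)/2$, then on $\mathbb R^N$
$$H^1\cap L^r\hookrightarrow W^{1-\theta,\nu}\hookrightarrow H_\nu^{1-\theta}.$$
The first embedding, including $r=1$, follows from [BM, Theorem 1]. The second is classical for $1<\nu\le2$.

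**Lemma 2.** For $1\le\mu\le\nu\le2$ and every $k>0$,
$$\|v(t)\|_{L^\nu(D_t)}\lesssim\langle t\rangle^{-\frac N2(\frac1\mu-\frac1\nu)}\|\mathbf u\|_{L^\mu\times L^\mu}+\langle t\rangle^{-k}\|\mathbf u\|_{L^2\times H^{-1}}.$$

*Proof.* For $t\le1$, use Hölder's inequality and $\|v(t)\|_2\lesssim\|\mathbf u\|_{L^2\times H^{-1}}$. For $t\ge1$, apply (E) to $(1+A)^{-1/2}\mathbf u$. This gives $\|\rho_n(t)\|_2\lesssim t^{-n}\|\mathbf u\|_{L^2\times H^{-1}}$, and hence
$$\|\rho_n(t)\|_{L^\nu(D_t)}\lesssim t^{N/2-n}\|\mathbf u\|_{L^2\times H^{-1}}.$$
Take $n\ge k+N/2$ and estimate the profiles $v_\ell$ by (H). ∎

**Lemma 3.** (i) For $a\le\nu\le2$, $1\le\mu\le\nu$ and every $k>0$,
$$\|S(t)g\|_\nu\lesssim\langle t\rangle^{\alpha(\mu)-\alpha(\nu)}\|g\|_\mu+\langle t\rangle^{-k}\|g\|_a.\tag{4}$$

(ii) Let $r\le m$ and $1<m<2$. Then $v=v^\flat+v^\sharp$, where
$$\|v^\flat(t)\|_\nu\lesssim\langle t\rangle^{-\alpha(\nu)}\|\mathbf u\|_{\mathcal X_r}\quad(m\le\nu\le2),\qquad \|v^\sharp(t)\|_\nu\lesssim e^{-t/4}\|\mathbf u\|_{\mathcal X_r}\quad(q\le\nu\le2).$$

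*Proof.* (i) By density, assume $g\in L^2$. On $D_t$, use Lemma 2 and $L^a\hookrightarrow H^{-1}$. Outside $D_t$, use (F) and $L^a\hookrightarrow H_\nu^{\beta(\nu)-1}$. This Sobolev embedding holds because
$$N(1/a-1/\nu)=1-N(1/\nu-1/2)\le1-\beta(\nu).$$

(ii) Put $v^\sharp=\mathbf 1_{\Omega\setminus D_t}(1-P)\tilde v$ and $v^\flat=\mathbf 1_{D_t}v+\mathbf 1_{\Omega\setminus D_t}P\tilde v$. Lemma 2 and (F), with $\mu=m$, give the bound on $v^\flat$.

Write $1/q=\theta/r+(1-\theta)/2$. Identity (3) says precisely that $\beta(q)=1-\theta$. Thus (G) gives $\|u_0\|_{H_q^{\beta(q)}}\lesssim\|\mathbf u\|_{\mathcal X_r}$. Also $u_0+u_1\in L^q\hookrightarrow H_q^{\beta(q)-1}$. So (F) bounds $v^\sharp$ in $L^q$. It also bounds $v^\sharp$ in $L^2$, and we interpolate. ∎

Suppose $1+\frac2N\le p\le\frac{N+2}{N-2}$. Then $2\le pa\le\frac{2N}{N-2}$, so every global solution has $|u|^p\in L^\infty_{\rm loc}L^a\subset L^\infty_{\rm loc}H^{-1}$. Uniqueness for the linear equation and (4) give
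$$u=v+w,\qquad w(t)=\int_0^tS(t-s)|u(s)|^p\,ds,\qquad w\in L^\infty_{\rm loc}([0,\infty);L^a).\tag{5}$$

## 3. Proof of Theorem 1(a)

Replace $|u|^p$ by the globally Lipschitz function $f_j(u)=\min\{|u|^p,j|u|\}$. The truncated problem has a global solution $u=u^{(j)}\in C([0,\infty);H^1_0)\cap C^1([0,\infty);L^2)$. We will bound $(u,u_t)$ in $H^1_0\times L^2$, uniformly in $t$ and $j$, when $\varepsilon=\|\mathbf u\|_{\mathcal X_r}$ is small.

This suffices. A subsequence of $u^{(j)}$ then converges weak-$*$ and, by Rellich's theorem, almost everywhere to a function $u^{(\infty)}$. The functions $f_j(u^{(j)})$ are bounded in $L^\infty L^a$ and converge almost everywhere to $|u^{(\infty)}|^p$. Since $a>1$, we can pass to the limit in (2).

Put $F=f_j(u)$ and
$$E=\|u_t\|_2^2+\|\nabla u\|_2^2,\qquad \mathcal E=E+(u,u_t)+\tfrac12\|u\|_2^2,\qquad \Pi=2\int_\Omega\int_0^uf_j(s)\,ds\,dx .$$
The functional $\mathcal E\simeq E+\|u\|_2^2$ is the one used in [S2]. The energy identities are
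$$(E-\Pi)'=-2\|u_t\|_2^2,\qquad(\mathcal E-\Pi)'=-E+(u,F).\tag{6}$$
Moreover $|\Pi|+|(u,F)|\lesssim\|u\|_{p+1}^{p+1}$.

**The range $p\ge1+4/N$** (compare [NO]). Here $2\le m\le p+1$. The Gagliardo–Nirenberg inequality gives
$$\|u\|_{p+1}^{p+1}\lesssim\|\nabla u\|_2^m\|u\|_2^{p+1-m}\lesssim E\,\mathcal E^{(p-1)/2}.$$
As long as $\mathcal E$ is small, $\mathcal E-\Pi$ is comparable to $\mathcal E$ and nonincreasing. By continuity, $\mathcal E\lesssim\varepsilon^2$ for all time.

**The range $p<1+4/N$.** Now $1<m<2$, $m\ge r$ and $pm\ge q$. Choose an exponent $b$ and a set $\Gamma$ as follows.

- If $pm>2$, let $b=\max\{2,p\}$ and $\Gamma=\{2\}$.
- If $pm\le2$, choose $b$ with $\max\{a,m,p\}<b<pm$, and let $\Gamma=\{b,2\}$. This is possible because $a<q\le pm$.

In both cases $1\le b/p<m$, so $\alpha(b/p)<0$.

Let $w=u-v=\int_0^tS(t-s)F(s)\,ds$, and define
$$X(T)=\sup_{t\le T}\sum_{\nu\in\Gamma}\langle t\rangle^{\alpha(\nu)}\|w(t)\|_\nu,\qquad Y(T)=\sup_{t\le T}\langle t\rangle^{\alpha(2)+1/2}E(t)^{1/2},\qquad M=\varepsilon+X+Y.$$
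As in (5), $w\in L^\infty_{\rm loc}L^a$. Also $w$ is continuous in $L^2$, and $\Gamma\subset(a,2]$. Hence $M$ is finite and continuous, with $M(0)\lesssim\varepsilon$.

Below, $t\le T$. Lemma 3(ii) gives $\|u(t)\|_2\lesssim(\varepsilon+X)\langle t\rangle^{-\alpha(2)}$. By Gagliardo–Nirenberg,
$$\|u(t)\|_\nu\lesssim M\langle t\rangle^{-\alpha(\nu)},\qquad2\le\nu\le\tfrac{2N}{N-2}.\tag{7}$$

*Step 1: the bound on $Y$.* We adapt [S2, Lemma 2.4]. Let $\gamma=2\alpha(2)+1$ and $\tau=t+3\gamma$. Note that $\gamma=(p+1)\alpha(p+1)$. Using $\mathcal E\le\frac32E+\|u\|_2^2$, (6) and (7), we find
$$\frac d{dt}\Big[\tau^\gamma(\mathcal E-\Pi)+\frac{\tau^{\gamma+1}}{2\gamma+2}(E-\Pi)\Big]\le\gamma\tau^{\gamma-1}\|u\|_2^2+C\tau^\gamma\|u\|_{p+1}^{p+1}\lesssim(\varepsilon+X)^2+M^{p+1}.$$
Integrate, use $\tau^\gamma|\Pi|\lesssim M^{p+1}$, and divide by $\tau$. This gives
$$Y\lesssim\varepsilon+X+M^{(p+1)/2}.\tag{8}$$

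*Step 2: splitting the source.* By (7),
$$\|F(s)\|_a\lesssim M^p\langle s\rangle^{-1-\alpha(a)}\le M^p.$$
We claim that $F=F_1+F_2$ with $0\le F_i\le F$ and
$$\|F_1(s)\|_{b/p}\lesssim M^p\langle s\rangle^{-1-\alpha(b/p)},\qquad\|F_2(s)\|_m\lesssim M^pe^{-s/4}.$$
If $pm>2$, take $F_2=0$ and use (7). If $pm\le2$, put $z=v^\flat+w$, so that $u=z+v^\sharp$, and take $F_1=F\mathbf 1_{\{|z|\ge|v^\sharp|\}}$. Then $F_1\le2^p|z|^p$ and $F_2\le2^p|v^\sharp|^p$. The claim follows from Lemma 3(ii), which gives $\|z(s)\|_b\lesssim M\langle s\rangle^{-\alpha(b)}$ and, since $q\le pm\le2$, bounds $\|v^\sharp(s)\|_{pm}$.

*Step 3: the bound on $X$.* Let $\nu\in\Gamma$. On $[0,t/2]$, apply (4) to $F_1$ with $\mu=b/p$ and to $F_2$ with $\mu=m$, taking $k\ge1+\alpha(\nu)$. The contribution to $\|w(t)\|_\nu$ is at most
$$CM^p\Big(\langle t\rangle^{\alpha(b/p)-\alpha(\nu)}\int_0^t\langle s\rangle^{-1-\alpha(b/p)}ds+\langle t\rangle^{-\alpha(\nu)}+\langle t\rangle^{1-k}\Big)\lesssim M^p\langle t\rangle^{-\alpha(\nu)}.$$
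On $[t/2,t]$, apply (4) to $F$ with $\mu=a$. Since $0\le\alpha(\nu)-\alpha(a)\le\frac12$, the contribution is at most
$$CM^p\langle t\rangle^{-1-\alpha(a)}\int_0^t\langle s\rangle^{\alpha(a)-\alpha(\nu)}ds\lesssim M^p\langle t\rangle^{-\alpha(\nu)}.$$
Thus $X\lesssim M^p$. With (8), this gives
$$M\le C\big(\varepsilon+M^p+M^{(p+1)/2}\big),$$
where $C$ is independent of $T$ and $j$. By continuity, $M\lesssim\varepsilon$ for all $T$ when $\varepsilon$ is small. ∎

## 4. Proof of Theorem 1(b)

Let $R$ run over the integers larger than $R_0+3$. Put $x_R=(4R,0,\dots,0)$ and $Q_R=[1,2]\times B(x_R,R)$, and let $\kappa=N-N/m$.

### 4.1. A necessary condition for global existence

We use the test function method [Z]. Let $\eta$ be smooth, with $0\le\eta\le1$, $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. For an integer $L\ge2p'$, where $p'=p/(p-1)$, set
$$\psi_R=\big[\eta(t/R^2)\,\eta(|x-x_R|/R)\big]^L .$$
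Its support avoids $K$, and $|(\partial_t^2-\Delta-\partial_t)\psi_R|\lesssim R^{-2}\psi_R^{1/p}$. Since $N+2-2p'=\kappa$, (2) and Young's inequality show that every global solution satisfies
$$\tfrac12R^{-\kappa}\iint_{Q_R}|u|^p+\ell_R(\mathbf u)\le C,\qquad \ell_R(\mathbf u):=R^{-\kappa}\int(u_0+u_1)\psi_R(0).\tag{9}$$

**The case $m<r$.** Testing $\ell_R$ on $(0,\psi_R(0))$ gives $\|\ell_R\|\gtrsim R^{N/m-N/r}\to\infty$. Each closed set $\{\sup_R\ell_R\le n\}$ has empty interior. Otherwise it would contain a ball centred at a datum of bounded support. At that centre $\ell_R$ vanishes for large $R$, so $\|\ell_R\|$ would be bounded.

Hence $\sup_R\ell_R(\mathbf u)=+\infty$ outside a meagre set. For such $\mathbf u$, (9) fails for every $\varepsilon\mathbf u$ with $\varepsilon>0$. This proves (b) when $m<r$.

It remains to treat
$$r\le m,\qquad pm<q.$$
Here $r\le m<2$ and $p\ge1+2/N$. Hölder's inequality gives $|\ell_R(\mathbf u)|\lesssim\|u_0+u_1\|_m$. So (9) implies
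$$\sup_R R^{-\kappa/p}\|u\|_{L^p(Q_R)}<\infty.\tag{10}$$

### 4.2. Linear waves that fill a large ball

Fix a real radial function $\phi\in C_c^\infty(B(0,1))$, $\phi\not\equiv0$, and put $\phi_\lambda(x)=\phi(\lambda x)$. The free solution with data $(\phi_\lambda,-\frac12\phi_\lambda)$ is
$$W_\lambda(t)=e^{-t/2}\cos\Big(t\sqrt{-\Delta-\tfrac14}\Big)\phi_\lambda .$$
For $t\le2$ and $\lambda\ge1$, it is supported in $B(0,3)$.

**Lemma 4.** There is $c_0>0$ such that, for all large $\lambda$ and all $t\in[1,2]$,
$$\big|\{x:|W_\lambda(t,x)|\ge c_0\lambda^{-(N-1)/2}\}\big|\ge c_0/\lambda .$$

*Proof.* In polar coordinates,
$$e^{t/2}W_\lambda(t,x)=(2\pi)^{-N}\int_0^\infty\hat\sigma(\lambda\rho|x|)\cos\Big(t\sqrt{\lambda^2\rho^2-\tfrac14}\Big)\hat\phi(\rho)\rho^{N-1}d\rho,$$
where $\hat\sigma$ is the Fourier transform of surface measure on the unit sphere. The function $z^{(N-1)/2}\hat\sigma(z)$ is bounded. As $z\to\infty$ it equals $c_N\cos(z-\vartheta)+o(1)$, with $c_N>0$ and $\vartheta=(N-1)\pi/4$. The cosine in the integral is bounded, and equals $\cos(t\lambda\rho)+o(1)$ for each $\rho>0$.

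Write $|x|=t+y/\lambda$ and use
$$2\cos(\lambda\rho|x|-\vartheta)\cos(t\lambda\rho)=\cos(\rho y-\vartheta)+\cos(\rho(2\lambda t+y)-\vartheta).$$
Dominated convergence and the Riemann–Lebesgue lemma give
$$e^{t/2}(\lambda|x|)^{(N-1)/2}W_\lambda(t,x)\longrightarrow\Phi(y):=c_N'\int_0^\infty\cos(\rho y-\vartheta)\hat\phi(\rho)\rho^{(N-1)/2}d\rho,$$
uniformly for $t\in[1,2]$ and bounded $y$. The function $\Phi$ is the Fourier transform of a nonzero integrable function on $\mathbb R$. So $|\Phi|$ is bounded below on some interval. The corresponding shell in $x$ has measure $\simeq1/\lambda$. ∎

**Lemma 5.** For all large $R$ there are $h>0$ and $\mathbf u_R\in C_c^\infty(\Omega)^2$ whose linear solution $v$ satisfies
$$\|\mathbf u_R\|_{\mathcal X_r}\lesssim hR^{N/q},\qquad\big|\{(t,x)\in Q_R:|v|\ge h\}\big|\gtrsim R^N.$$
The implicit constants do not depend on $R$.

*Proof.* Set
$$\lambda=R^{N(1/q-1/2)},\qquad h=c_0\lambda^{-(N-1)/2},\qquad J=\lceil\lambda R^N\rceil .$$
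Choose points $y_1,\dots,y_J$ uniformly in $B(x_R,R+3)$ and uniform signs $\epsilon_1,\dots,\epsilon_J$, all independently. Let
$$f=\sum_{i=1}^J\epsilon_i\phi_\lambda(\cdot-y_i),\qquad\mathbf u_R=(f,-\tfrac12f).$$
For $t\le2$ the free solution is supported in $B(x_R,R+6)$, which avoids $K$. Therefore $v(t,x)=\sum_i\epsilon_iW_\lambda(t,x-y_i)$ for $t\le2$.

Fix $(t,x)\in Q_R$. By Lemma 4, each of the independent events $|W_\lambda(t,x-y_i)|\ge h$ has probability $\gtrsim1/J$. So at least one occurs with probability $\gtrsim1$. Suppose the $i$-th occurs, and condition on all the points and all the other signs. At least one of the two values of $\epsilon_i$ then gives $|v(t,x)|\ge h$. Thus
$$\mathbb P(|v(t,x)|\ge h)\ge c_1>0 .$$
Let $\Theta\in[0,1]$ be the fraction of $Q_R$ on which $|v|\ge h$. Then $\mathbb E\Theta\ge c_1$, so $\mathbb P(\Theta\ge c_1/2)\ge c_1/2$.

Next average over the signs. Orthogonality, and the inequality $\mathbb E|\sum\epsilon_ia_i|^r\le(\sum a_i^2)^{r/2}\le\sum|a_i|^r$, give
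$$\mathbb E\|f\|_{H^1}\lesssim\lambda(\lambda^{1-N}R^N)^{1/2},\qquad\mathbb E\|f\|_r\lesssim(\lambda^{1-N}R^N)^{1/r}.$$
By (3), $(\lambda^{1-N}R^N)^{1/r-1/2}=\lambda$. So both right-hand sides equal $\lambda^{-(N-1)/2}R^{N/q}$. By Markov's inequality, $\|\mathbf u_R\|_{\mathcal X_r}\le ChR^{N/q}$ outside an event of probability at most $c_1/4$. Some realization therefore has both properties. ∎

### 4.3. Conclusion

We must exclude cancellation between the linear wave and the Duhamel term. For $\mathbf u\in\mathcal X_r$ with linear solution $v$, define
$$\pi_R(\mathbf u)=\inf_{w\in L^a(Q_R)}\Big(R^{-\kappa/p}\|v+w\|_{L^p(Q_R)}+\|w\|_{L^a(Q_R)}\Big).$$
This is a seminorm. It is continuous because $\pi_R(\mathbf u)\le\|v\|_{L^a(Q_R)}\le C_R\|\mathbf u\|_{\mathcal X_r}$.

If $\varepsilon\mathbf u$ has a global solution for some $\varepsilon>0$, then (5), (10) and homogeneity give $\sup_R\pi_R(\mathbf u)<\infty$.

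Now take $\mathbf u_R$ from Lemma 5. For any $w$, one of $|w|$ and $|v+w|$ is at least $h/2$ on a subset of $Q_R$ of measure $\gtrsim R^N$. Since $(N-\kappa)/p=N/(pm)$,
$$\frac{\pi_R(\mathbf u_R)}{\|\mathbf u_R\|_{\mathcal X_r}}\gtrsim R^{-N/q}\min\big\{R^{N/(pm)},R^{N/a}\big\}.$$
The right side tends to infinity because $pm<q$ and $a<q$. By the Banach–Steinhaus theorem, the set $\{\sup_R\pi_R<\infty\}$ is meagre. This proves Theorem 1(b). ∎

## 5. A second application: planar exterior domains

Let $\Omega\subset\mathbb R^2$ be a connected exterior domain with smooth boundary and $0\notin\overline\Omega$. Put
$$H(x)=\log(e+|x|),\qquad\|g\|_{L^1_H}=\|Hg\|_1,\qquad\omega(t)=\frac1{\langle t\rangle\log(e+t)}.$$
Ikeda–Sobajima–Taniguchi–Wakasugi [ISTW] proved the following bound for radial data outside a disc. For that domain and $g\ge0$, $g\not\equiv0$, it matches the upper bound of Ikeda–Sobajima [IS]. Their proof uses a positivity property that they establish under radial symmetry. Here the expansion (E) replaces it.

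**Theorem 6.** Let $1<p\le2$ and $g\in L^2\cap L^1_H$. There is $c>0$ such that (1) with data $(0,\varepsilon g)$ has an energy solution on $[0,T]$ whenever
$$\varepsilon^{p-1}\int_0^T\omega^{p-1}\,dt\le c.$$
For $p=2$ and small $\varepsilon$, the lifespan is therefore at least $\exp\exp(c'/\varepsilon)$.

*Proof.* We use the following estimates [S2, Lemmas 3.7 and 3.8], with $t\ge1$:
$$\|e^{-tA}g\|_{L^1_H}\lesssim\|g\|_{L^1_H},\qquad\|e^{-tA}g\|_2\lesssim t^{1/2}\omega(t)\|g\|_{L^1_H},\qquad\|u^2\|_{L^1_H}\lesssim\|u\|_{L^1_H}\|\nabla u\|_2 .\tag{11}$$
The last holds for $u\in H^1_0\cap L^1_H$. Define
$$[u]_t=\|u\|_{L^1_H}+\omega(t)^{-1}\big(\langle t\rangle^{-1/2}\|u\|_2+\|\nabla u\|_2\big).$$
We claim that
$$[S(t)g]_t\lesssim\|g\|_{L^1_H}+\|g\|_2.\tag{12}$$
The two $L^2$ terms are bounded by (E) with $n=1$, (H) and (11), or by the energy estimate when $t\le2$. For the weighted term, split $\Omega$ into $D_t$ and its complement.

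On $D_t$, Hölder's inequality suffices for $t\le2$. For $t\ge2$, write $S(t)g=e^{-tA}g+v_1+\rho_2$. The first term is bounded by (11). By (H) and (E),
$$\|H(v_1+\rho_2)\|_{L^1(D_t)}\lesssim\log(e+t)\big(t^{-1}\|g\|_1+t\cdot t^{-2}\|g\|_2\big).$$

Outside $D_t$, we have $S(t)g=S_0(t)g$. The free kernel is
$$e^{-t/2}\,\frac{\cosh\big(\frac12\sqrt{t^2-|x|^2}\big)}{2\pi\sqrt{t^2-|x|^2}}\,\mathbf 1_{\{|x|<t\}},$$
which is nonnegative and has mass $1-e^{-t}$. Also $H(x)\lesssim H(y)$ when $|x|\ge2t$ and $|x-y|\le t$. This proves (12).

Now let $u\in C([0,T];H_0^1)$ with $M=\sup_{t\le T}[u(t)]_t<\infty$, and put $F=|u|^p$. By (11), Hölder and Gagliardo–Nirenberg,
$$\|F(s)\|_{L^1_H}\lesssim M^p\omega(s)^{p-1},\qquad\|F(s)\|_2\lesssim\|u\|_2\|\nabla u\|_2^{p-1}\le M^p\langle s\rangle^{1/2}\omega(s)^p\le M^p\omega(s)^{p-1}.$$
In the Duhamel integral, use (12) on $[0,t]$ for the weighted term, and on $[0,t/2]$ for the two $L^2$ terms. On $[t/2,t]$, use
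$$\|S(\sigma)F\|_2+\langle\sigma\rangle^{1/2}\|\nabla S(\sigma)F\|_2\lesssim\|F\|_2,$$
which follows from (E) with $n=0$ and the energy estimate. This last part contributes at most $CM^pt\,\omega(t)^{p-1}$. Since $\omega$ is decreasing,
$$\Big[\int_0^tS(t-s)F(s)\,ds\Big]_t\lesssim M^p\int_0^T\omega^{p-1}\,ds .$$

For two functions $u,\bar u$ of norm at most $M$, Hölder's inequality gives the same bound for the difference, with $M^p$ replaced by $M^{p-1}\sup_t[u(t)-\bar u(t)]_t$. So the Duhamel map is a contraction on a ball of radius $C\varepsilon$ when $\varepsilon^{p-1}\int_0^T\omega^{p-1}$ is small. ∎

## References

- **[BM]** H. Brezis, P. Mironescu, *Gagliardo–Nirenberg inequalities and non-inequalities: the full story*, Ann. Inst. H. Poincaré C 35 (2018).
- **[IIOW]** M. Ikeda, T. Inui, M. Okamoto, Y. Wakasugi, *$L^p$-$L^q$ estimates for the damped wave equation and the critical exponent for the nonlinear problem with slowly decaying data*, arXiv:1710.06538.
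- **[IO]** R. Ikehata, M. Ohta, *Critical exponents for semilinear dissipative wave equations in $\mathbb R^N$*, J. Math. Anal. Appl. 269 (2002).
- **[IS]** M. Ikeda, M. Sobajima, *Remark on upper bound for lifespan of solutions to semilinear evolution equations in a two-dimensional exterior domain*, J. Math. Anal. Appl. 470 (2019).
- **[ISTW]** M. Ikeda, M. Sobajima, K. Taniguchi, Y. Wakasugi, *Lifespan estimates for semilinear damped wave equation in a two-dimensional exterior domain*, arXiv:2305.05124.
- **[M]** M. Matsunaga, *On semilinear damped wave equations with initial data in homogeneous Sobolev spaces*, arXiv:2511.05670.
- **[Na]** T. Narazaki, *$L^p$-$L^q$ estimates for damped wave equations and their applications to semi-linear problem*, J. Math. Soc. Japan 56 (2004).
- **[Ni]** K. Nishihara, *$L^p$-$L^q$ estimates of solutions to the damped wave equation in 3-dimensional space and their application*, Math. Z. 244 (2003).
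- **[NO]** M. Nakao, K. Ono, *Existence of global solutions to the Cauchy problem for the semilinear dissipative wave equations*, Math. Z. 214 (1993).
- **[O]** E. M. Ouhabaz, *Gaussian estimates and holomorphy of semigroups*, Proc. Amer. Math. Soc. 123 (1995).
- **[S1]** M. Sobajima, *Global existence of solutions to semilinear damped wave equation with slowly decaying initial data in exterior domain*, arXiv:1812.10664.
- **[S2]** M. Sobajima, *Asymptotic expansion for a class of second-order evolution equations in the energy space and its applications*, arXiv preprint, October 2024.
- **[TY]** G. Todorova, B. Yordanov, *Critical exponent for a nonlinear wave equation with damping*, J. Differential Equations 174 (2001).
- **[Z]** Q. S. Zhang, *A blow-up result for a nonlinear wave equation with damping: the critical case*, C. R. Acad. Sci. Paris 333 (2001).
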